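\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CG}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}

\title{First Order Complexity along the Evolution\\ of a Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D(G)$ be the least quantifier depth of a first order sentence that
determines the graph $G$ up to isomorphism. Kim, Pikhurko, Spencer and
Verbitsky estimated $D(G)$ for the random graph $\CG(n,p)$ at several special
values of $p$ and asked for the general picture. We show that one formula holds
for all $p\le\frac12$ with $np\to\infty$: with high probability
\[ D(G)=\max\{t_1,\ \log_{1/p}n\}+O(\ln\ln n), \]
where $t_1$ is the number of isolated vertices. This proves their conjectured
bound $O(\ln n)$ in a much stronger form.

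The error term is best possible. At the connectivity threshold $D(G)$ is
asymptotic to $\log_2\ln n$, and it has order $\ln\ln n$ slightly above
$p=n^{-\alpha}$ for every rational $\alpha\in(0,1)$.
\end{abstract}

\section{Introduction}

We consider first order sentences whose variables range over the vertices of a
graph and whose only relations are equality and adjacency ($\sim$). The
\emph{depth} of a formula is the length of its longest chain of nested
quantifiers. A sentence \emph{defines} $G$ if its models are exactly the graphs
isomorphic to $G$, and $D(G)$ is the least depth of such a sentence. See
\cite{PV} for a survey of this parameter.

Let $G\in\CG(n,p)$. Complementation preserves $D$, so we take $p\le\frac12$. We
write $d=np$, let $t_1$ be the number of isolated vertices of $G$, and use
\emph{whp} for ``with probability $1-o(1)$''. Kim, Pikhurko, Spencer and
Verbitsky \cite{KPSV} found three very different kinds of behavior. Whp,
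\begin{itemize}
\item $D(G)=\log_{1/p}n+O(\ln\ln n)$ if $p$ is constant;
\item $D(G)=t_1+2$ if $d<1.19$ and $G$ has an edge;
\item $D(G)=\Theta(\log^*n)$ if $p=n^{-1/4}$.
\end{itemize}
They left the general $p$ open and conjectured that $D(G)=O(\ln n)$ whenever
$p\ge n^{-1+\varepsilon}$.

Bohman et al.\ \cite{BFL} showed that for constant $d>1$ the giant component can
be defined with depth $\Theta(\ln n/\ln\ln n)$. Thus the isolated vertices govern
$D(G)$ for every constant $d$. Later work studied the related quantity $D(G,G')$,
the least depth of a sentence that separates $G$ from an independent copy $G'$.
Note that $D(G,G')\le D(G)$ if $G'\not\cong G$. For $p=\frac12$, Benjamini and
Zhukovskii \cite{BZ} confined it to three values. For $p=n^{-\alpha}$ with
irrational $\alpha$, Hershko and Zhukovskii \cite{HZ} proved that it is
$O(\ln n/\ln\ln n)$ in probability, and $\Omega(\ln\ln\ln n)$ unless $\alpha$ is
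a Liouville number. They suggested that the upper bound might be lowered to
$O(\ln\ln n)$.

Our main result covers the whole evolution beyond bounded average degree.

\begin{theorem}\label{main}
Let $p=p(n)\le\frac12$ satisfy $np\to\infty$, and let $G\in\CG(n,p)$. Then whp
\[ D(G)=\max\{t_1,\ \log_{1/p}n\}+O(\ln\ln n), \]
where the implied constant is absolute.
\end{theorem}

So the formula known for constant $p$ stays true all the way down to the
connectivity threshold. In particular $D(G)=O(\ln\ln n)$ for every $p$ between
$(\ln n)/n$ and $n^{-\varepsilon}$, regardless of the arithmetic nature of $p$.
This contains both the conjecture of \cite{KPSV} and the bound suggested in
\cite{HZ}.

By passing to subsequences, Theorem~\ref{main} follows from three results on
separate ranges. The main one, in Section~\ref{middle}, is more precise. It says
that for $0.6\ln n\le d\le n^{0.6}$, whp
\begin{equation}\label{sharp}
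 D(G)=\max\{t_1+2,\ \log_2\log_d n+O(\ln\ln d)\}.
\end{equation}
Section~\ref{dense} treats larger $p$ by reducing it to this range.
Section~\ref{sparse} shows that $D(G)=t_1+2$ for all smaller $d\to\infty$.

The sparse half of the evolution therefore looks as follows. Up to
$d=\ln n-\ln\ln\ln n-1$ the complexity is exactly $t_1+2$. From
$d=\ln n-\ln\ln\ln n$ on, and for as long as $\ln\ln d=o(\ln\ln n)$, it is
$(1+o(1))\log_2\ln n$. It still has order $\ln\ln n$ for all larger
$d\le\exp((\ln n)^{1-\varepsilon})$.

Thus the error term in Theorem~\ref{main} cannot be reduced. In
Section~\ref{rational} we show that it cannot be reduced within any interval of
exponents either. For instance, multiplying $p=n^{-1/4}$ by $e^{\sqrt{\ln n}}$
raises $D(G)$ from $\Theta(\log^*n)$ to $\Theta(\ln\ln n)$.

The idea of the upper bound is as follows. Having a neighbor in a set $Y$ is a
useful test only if $|Y|$ is close to $1/p$, and for a general $p$ no simply
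defined set has this size. So we maintain $r$ definable sets of roughly equal
size. Unions cost no quantifiers, so these give us a range of sizes of
multiplicative width $r$. Classifying vertices by the pair of sets to which they
are adjacent costs one quantifier and essentially squares $r$. After
$O(\ln\ln d)$ steps the range is so wide that it cannot miss $1/p$.

Several other ingredients are borrowed. Identifying vertices by their
adjacencies to vertices already identified is the sieve of \cite{KPSV}.
Identifying them by distances goes back to Bollob\'as \cite{B}; see also
\cite{BMP}. Section~\ref{rational} is a quantitative form of the closure method
of Shelah and Spencer \cite{SS,S}. That method was made quantitative for
irrational exponents in \cite{HZ}, and zero-one laws near rational exponents were
studied by \L uczak and Spencer \cite{LS}.

\section{Games and Names}

In each round of the Ehrenfeucht game on $G$ and $G'$, Spoiler marks a vertex of
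either graph and Duplicator marks a vertex of the other. She survives as long as
the marked pairs form a partial isomorphism. If $G'\not\cong G$ and she can
survive $k$ rounds, then $D(G)\ge D(G,G')>k$; see \cite{S}.

We use two bounds from \cite{KPSV}. First, if $G$ has an edge, then
\begin{equation}\label{iso}
 D(G)\ge t_1+2,
\end{equation}
because Duplicator survives $t_1+1$ rounds when $G'$ is $G$ with one more
isolated vertex. Second, $D(G)\ge k+2$ if $G$ has the \emph{$k$-extension
property}, that is, if every adjacency pattern to every set of $k$ vertices is
realized by a vertex outside that set.

For upper bounds, fix a tuple $\bar z$ of vertices, the \emph{parameters}. A
formula $\varphi(x,\bar z)$ \emph{defines} the set of vertices satisfying it. A
\emph{name} of $v$ is a formula defining $\{v\}$. Formulas may depend on $G$ and
may be arbitrarily long.

\begin{lemma}\label{names}
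If, with $q$ parameters, every non-isolated vertex $v$ has a name $\varphi_v$ of
depth at most $k$, then $D(G)\le\max\{t_1+2,\ q+k+2\}$.
\end{lemma}
\begin{proof}
A sentence of depth $t_1+2$ says that there are exactly $t_1$ isolated vertices.
A sentence of depth $q+k+2$ says that there is $\bar z$ such that
\begin{itemize}
\item each $\varphi_v$ holds for exactly one vertex;
\item these vertices are distinct and are adjacent as in $G$;
\item all other vertices are isolated.
\end{itemize}
The conjunction of the two sentences defines $G$.
\end{proof}

By repeated halving, $\dist(x,y)\le j$ can be expressed with depth
$\lceil\log_2j\rceil$ for $j\ge1$. Put $J=\lceil2\log_dn\rceil$. The \emph{rank}
of a formula is its depth when the relations $\dist(x,y)\le j$, $j\le J$, are
counted as atomic. A formula of rank $k$ can be rewritten with depth at most
\begin{equation}\label{rank}
 k+\lceil\log_2J\rceil .
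\end{equation}
Boolean operations do not increase the rank of definable sets. Passing from $X$
to the set $\Gamma(X)$ of vertices with a neighbor in $X$ adds one.

Throughout, $n$ is large and $c>0$ is a small absolute constant that may change
from line to line. We use the Chernoff bounds and Janson's inequality as in
\cite[Chapter~2]{JLR}.

\section{Moderately Sparse Graphs}\label{middle}

Here is the precise form of \eqref{sharp}.

\begin{theorem}\label{mid}
Let $0.6\ln n\le d\le n^{0.6}$. Then whp
\[ \max\{t_1+2,\ \log_2\log_dn-O(1)\}\le D(G)\le
   \max\{t_1+2,\ \log_2\log_dn+O(\ln\ln d)\}. \]
Moreover, whp there are $O(\ln\ln d)$ parameters with which every non-isolated
vertex has a name of rank $O(\ln\ln d)$.
\end{theorem}

The upper bound follows from the last assertion by Lemma~\ref{names} and
\eqref{rank}.

\subsection{Typical Properties}

For $P\subseteq S\subseteq V$, let $S_j$ be the set of vertices at distance $j$
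from $S$. Let $P_j$ consist of those vertices of $S_j$ whose distance from
$S\setminus P$ exceeds $j$. The next lemma needs only $d\to\infty$.

\begin{lemma}\label{growth}
Fix $\emptyset\ne P\subseteq S\subseteq V$ and $h\ge0$ with $|S|d^h\le n/100$.
With probability at least $1-e^{-cd|P|}$ we have, for all $j\le h$,
\[ |S_j|\le2|S|d^j,\qquad \tfrac12|P|d^j\le|P_j|\le2|P|d^j. \]
These sets are found by inspecting only pairs with an end at distance less than
$h$ from $S$.
\end{lemma}
\begin{proof}
Reveal the layers one at a time. An unreached vertex joins $P_{j+1}$ exactly when
it has a neighbor in $P_j$ and none in $S_j\setminus P_j$. So $|P_{j+1}|$ is
conditionally binomial.

Suppose the bounds hold up to layer $j$. Then at most $4|S|d^j$ vertices have
been reached, and $p|S_j|\le2|S|d^{j+1}/n$. Hence the mean lies between
$(1-\eta_j)d|P_j|$ and $d|P_j|$, where $\eta_j=3|S|d^{j+1}/n$. Note that
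$\sum_{j<h}\eta_j\le0.04$. Except with probability
$2\exp(-c4^{-j}d^{j+1}|P|)$, the size is within a factor $1\pm2^{-j}/10$ of its
mean. The same applies to $S_{j+1}$, which is the case $P=S$.

The accumulated factors stay between $\frac12$ and $2$, and the failure
probabilities sum to at most $e^{-cd|P|}$.
\end{proof}

For the rest of this section $0.6\ln n\le d\le n^{0.6}$. A vertex is \emph{small}
if its degree is less than $d/100$, and \emph{large} otherwise.

\begin{lemma}\label{typical}
Whp the following hold.
\begin{enumerate}
\item[(a)] All degrees are at most $10d$, and any two vertices have fewer than
$d/400$ common neighbors.
\item[(b)] There are at most $ne^{-0.8d}$ small vertices, and no two of them are
within distance $2$.
\item[(c)] Let $b$ be $\lceil nd^{-0.04}\rceil$ or $\lceil nd^{-0.7}\rceil$. For
every set $B$ with $|B|\le b$, at most $bd^{-0.7}$ vertices have $d/200$ or more
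neighbors in $B$.
\item[(d)] For every large $u$ and every $v\ne u$, at least $cn/d$ vertices $w$
satisfy $\dist(u,w)\le J$ and $\dist(u,w)<\dist(v,w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A given vertex fails with probability at most $(e/10)^{10d}\le n^{-7}$. A
given pair fails with probability at most $(400ep)^{d/400}=o(n^{-2})$.

(b) A binomial variable with mean $(1-o(1))d$ is below $d/100$ with probability
at most $e^{-0.9d}$. The first claim follows by Markov's inequality. The expected
number of pairs violating the second is at most $2nd^2e^{-1.8d}=o(1)$.

(c) We may assume $|B|=b$. Suppose a set $T$ of $t=\lceil bd^{-0.7}\rceil$
vertices has this many neighbors in $B$. Then at least $td/400$ of the at most
$tb$ pairs between $T$ and $B$ are edges. This has probability at most
$(400eb/n)^{td/400}\le\exp(-bd^{0.3}/400)$. There are at most
$\binom nb^2=\exp(O(b\ln d))$ choices of $B$ and $T$.

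(d) Reveal the edges at $u$ and $v$. We may assume that $u$ is large and that
these edges are consistent with (a). Put
\[ S=(\Gamma(u)\cup\Gamma(v))\setminus\{u,v\},\qquad
   P=\Gamma(u)\setminus(\Gamma(v)\cup\{v\}). \]
Then $|S|\le20d$ and $|P|\ge d/200$. Apply Lemma~\ref{growth} in $G-\{u,v\}$ with
the largest admissible $h$. Except with probability $e^{-cd^2}=o(n^{-2})$, we get
$|P_h|\ge cn/d$. In $G$, each vertex of $P_h$ is at distance $h+1\le J$ from $u$
and at a greater distance from $v$.
\end{proof}

\subsection{The Lower Bound}

\begin{lemma}\label{local}
Let $k\ge1$ and $\rho=2^k$. Let $Z$ be a set of $2k$ vertices of a graph $G$ with
pairwise distances greater than $4\rho$. Suppose that no vertex within distance
$\rho$ of $Z$ has degree at most $k$ or lies on a cycle of length at most $\rho$.
Then $D(G)>k$.
\end{lemma}
\begin{proof}
Let $H$ be a finite graph with girth greater than $\rho$ and minimum degree
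greater than $k$ \cite{ES}. Let $G'$ be the disjoint union of $G$ and $H$. All
distances are measured in $G'$. Put $\rho_i=2^{k-i}$.

After round $i$, Duplicator has sets $I,X\subseteq V(G)$ and $X'\subseteq V(G')$,
and an isomorphism $f:G[X]\to G'[X']$. Each marked pair is $(v,v)$ with $v\in I$
or $(x,f(x))$ with $x\in X$. She maintains the following.
\begin{enumerate}
\item[(i)] Every vertex of $X\cup X'$ is within distance $\rho-\rho_i$ of
$Z\cup V(H)$.
\item[(ii)] $\dist(I,X\cup X')>\rho_i$.
\item[(iii)] No path of length between $2$ and $\rho_i$ has both ends in $X$ and
its interior outside $X$. The same holds for $X'$.
\item[(iv)] $G[X]$ has maximum degree at most $i$, and $I\cup X\cup X'$ is
covered by $2i$ balls of radius $\rho$.
\end{enumerate}
Initially all the sets are empty. Suppose that in round $i$ Spoiler marks $y$ on
the side of $X$; the other side is treated in the same way. Write $t=\rho_i$.

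\emph{Case 1: $\dist(y,X)\le t$.} Add to $X$ a shortest path from $X$ to $y$, and
let $x\in X$ be its first vertex. Add to $X'$ a path of the same length that
starts at $f(x)$ and leaves $X'$ at once. Such a path exists by (i), (iii), (iv)
and the hypotheses on degrees and cycles. Duplicator marks its last vertex.

Consider any further edge, or outside path of length at most $t$, joining a new
vertex to the enlarged set. It would create either a cycle of length at most $2t$
or a path excluded by the previous condition (iii). So $f$ extends to an
isomorphism, and (iii) is kept.

\emph{Case 2: $\dist(y,X)>t$, and either $y\in V(H)$ or $\dist(y,X')\le t$.} Each
ball in (iv) comes within distance $t$ of at most one vertex of $Z$. Hence some
$z\in Z$ is at distance more than $t$ from $I\cup X\cup X'$. Duplicator marks $z$
and adds $y$ to $X$ and $z$ to $X'$. Note that $\dist(y,I)>t$, by the previous
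condition (ii) or because $y\in V(H)$.

\emph{Case 3: otherwise.} Now $y\in V(G)$ and $\dist(y,X\cup X')>t$. Duplicator
marks $y$ in the other graph and adds it to $I$.

Conditions (i)--(iv) are kept in each case. As $\rho_k=1$, condition (ii) shows
that the marked pairs form a partial isomorphism after $k$ rounds.
\end{proof}

Put $k=\lfloor\log_2\log_dn\rfloor-7$. We may assume $k\ge1$. Then
$4\rho\le\frac1{32}\log_dn$, so by Lemma~\ref{typical}(a) every ball of radius
$4\rho$ has at most $n^{0.04}$ vertices. The expected number of vertices on
cycles of length at most $\rho$ is at most $2d^\rho\le n^{0.01}$. By
Lemma~\ref{typical}(b), at most $n^{0.52}$ vertices have degree at most $k$. So
whp all but $n^{0.6}$ vertices are eligible for $Z$, and we can choose $Z$
greedily. Together with \eqref{iso}, this proves the lower bound in
Theorem~\ref{mid}.

\subsection{Naming Almost All Vertices}\label{process}

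Put $K=\min\{d,1/p\}$. Since $d\le n^{0.6}$, we have
\[ K\le d\le K^{3/2},\qquad 1/K=\max\{p,1/d\}. \]

We reveal $G$ in rounds. At any moment there is a set $R$ with $|R|\ge n/2$, the
\emph{pool}. There are also some disjoint \emph{fresh} sets outside $R$. No pair
inside $R$, or between $R$ and a fresh set, has been inspected. Fresh sets may be
merged.

In a \emph{round} we take some fresh sets $Y_1,\dots,Y_r$ and reveal the pairs
between them and $R$. These sets then stop being fresh. A vertex $v\in R$
\emph{hits} $Y_i$ if it has a neighbor there, and its \emph{pattern} is the set
of all such $i$. All hits are independent. The probability $\theta$ of hitting a
set $Y$ satisfies
\begin{equation}\label{hit}
 \tfrac12\min\{p|Y|,1\}\le\theta\le p|Y|,\qquad 1-\theta\ge e^{-2p|Y|}.
\end{equation}
An \emph{event} is a family of patterns. Before the round we choose some disjoint
events. For each of them, the pool vertices whose patterns belong to it are
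removed from $R$ and form a new fresh set. If the pool and the fresh sets are
definable with rank $k$ before a round, they are definable with rank $k+1$ after
it.

We alternate between two kinds of objects.
\begin{itemize}
\item An \emph{$(r,x)$-system} consists of $r$ fresh sets, each satisfying
$x\le p|Y|\le8x$.
\item The \emph{weight} of an event is $d$ times its probability. An
\emph{$(N,w)$-supply} is a family of disjoint events, each of weight at most $w$,
with total weight at least $Nw$. Here $N\ge1$ is real. Always $Nw\le d$, and $N$
may be decreased at will.
\end{itemize}

\begin{lemma}\label{group}
Suppose we have an $(N,w)$-supply, $y\ge w$, and an integer $r\le Nw/(4y)$. With
probability at least $1-2re^{-y/(12p)}$, one round produces an $(r,y)$-system,
removing at most $8ry/p$ vertices from the pool.
\end{lemma}
\begin{proof}
Greedily merge the events into $r$ events with weights in $[3y,4y)$. Each
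resulting set has binomial size with mean between $1.5y/p$ and $4y/p$. Apply the
Chernoff bounds.
\end{proof}

Two kinds of supplies are immediate from \eqref{hit}. Put $\gamma=1-e^{-130}$.
\begin{enumerate}
\item[(S1)] Take an $(r,x)$-system with $r$ large and $rx\le1$, and let
$j\in\{1,2\}$. The patterns with exactly $j$ elements form a
$(cr^j,d(8x)^j)$-supply. Indeed, each has probability between $e^{-16}(x/2)^j$
and $(8x)^j$.
\item[(S2)] Take $m$ fresh sets with $1\le p|Y|\le65$. Their $2^m$ patterns form
a $(\gamma^{-m},d\gamma^m)$-supply.
\end{enumerate}

The next lemma is the source of all progress.

\begin{lemma}\label{gain}
An $(r,x)$-system with $r$ large, $r\le K$ and $1/K\le x\le8$ yields an
$(N,w)$-supply with $N\ge cr^{1.8}$ and $w\ge d/K^2$.
\end{lemma}
\begin{proof}
If $x\le r^{-0.9}$, apply (S1) with $j=2$ to $\lfloor r^{0.9}\rfloor$ of the
sets. This gives $w=64dx^2\ge d/K^2$.

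Otherwise the sum of the numbers $p|Y_i|$ exceeds $r^{0.1}$, and each of them is
at most $64$. Merge the sets into $m=\lfloor r^{0.1}/65\rfloor$ sets with
$1\le p|Y|\le65$. Since $\gamma^m\le r^{-1.8}$, (S2) gives an
$(r^{1.8},dr^{-1.8})$-supply, and $dr^{-1.8}\ge d/K^2$.
\end{proof}

The weights produced by Lemma~\ref{gain} may be much larger than $1$. To scale
them down we set aside some standard sets at the start. Let $h\ge0$ be the
largest integer with $d^hp\le d^{-1/2}$. It exists because $p\le d^{-2/3}$. Put
$x_0=d^hp$, so that
\[ \max\{p,d^{-3/2}\}\le x_0\le d^{-1/2}. \]
Take a fixed set $S$ of $q=O(\ln\ln d)$ parameters, where $q$ is specified below.
Apply Lemma~\ref{growth} with $P=\{z\}$ for each $z\in S$, and call the resulting
$q$ sets $P_h$ \emph{standard}. Whp each standard set $Q$ satisfies
$x_0/2\le p|Q|\le2x_0$. The initial pool consists of the vertices at distance
more than $h$ from $S$. It misses at most $4qnd^{-3/2}$ vertices. The standard
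sets are fresh, and both they and the pool have rank $0$.

\begin{lemma}\label{normal}
Suppose we have an $(N,w)$-supply with $N$ large, $N\le K$ and $w\ge1/K$. With
probability at least $1-4N\exp(-N^{0.05}/12)$, at most two rounds produce a
$(\lfloor N^{0.9}\rfloor,x)$-system with $1/K\le x\le8$. This uses at most three
standard sets and removes $O(nd^{-0.05})$ vertices from the pool.
\end{lemma}
\begin{proof}
Add to every event the requirement of hitting a standard set. This multiplies
all weights by the same factor, which lies in $[x_0/4,2d^{-1/2}]$. Repeat with
new standard sets for as long as the bound on the weights exceeds $1$. Since
$w\le d$, at most three sets are needed. We obtain an $(N,w')$-supply with
\[ 1\ge w'\ge\min\{w,x_0/4\}\ge\tfrac14\max\{p,d^{-3/2}\}. \]
Put $y=\max\{w',pN^{0.05}\}$. Then $y\le1$ and $y\le4N^{0.05}w'$.
Lemma~\ref{group} gives an $(r,y)$-system with $r=\lfloor N^{0.95}/16\rfloor$. If
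$y\ge1/K$, we discard the surplus sets and are done.

Otherwise $p\le y<1/K$. So $K=d$ and $ry\le1$. By (S1) with $j=1$ we have a
$(cr,x)$-supply, where $x=8dy$ lies in $[2d^{-1/2},8]\subseteq[1/K,8]$. A second
use of Lemma~\ref{group} gives a $(\lfloor N^{0.9}\rfloor,x)$-system.

In both rounds the new sets have size at least $N^{0.05}$, which gives the
probability bound. The pool loses $O(N^{0.95}/p)=O(nd^{-0.05})$ vertices.
\end{proof}

The last round is described by the following lemma. It holds for any
$p\le\frac12$.

\begin{lemma}\label{last}
Suppose we have an $(r,y)$-system with $M=ry\to\infty$, $y\le1/700$ and
$(700y)^{M/4}=o(n^{-2})$. Then whp all but $ne^{-M/20}$ vertices of the pool have
a pattern shared by no other pool vertex. Hence they obtain names in one round.
\end{lemma}
\begin{proof}
Let $\theta_i\in[y/2,8y]$ be the hit probabilities and let $t=\lceil M/4\rceil$.
A vertex has fewer than $t$ hits with probability at most $e^{-M/16}$. So whp at
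most $ne^{-M/20}$ vertices do. Two given vertices hit the same $t$ sets with
probability at most
\[ \frac1{t!}\Big(\sum_i\theta_i^2\Big)^t\le\Big(\frac{64eMy}{t}\Big)^t
   \le(700y)^{M/4}=o(n^{-2}).\qedhere \]
\end{proof}

\begin{lemma}\label{almost}
Whp, with $O(\ln\ln d)$ parameters, all but $nd^{-0.04}$ vertices have names of
rank $O(\ln\ln d)$.
\end{lemma}
\begin{proof}
Let $r_0=\lceil\ln\ln d\rceil$. Any $r_0$ standard sets form an
$(r_0,x_0/2)$-system. By (S1) with $j=1$ they give an $(N_0,w)$-supply with
$N_0=cr_0\to\infty$ and $w=4dx_0\ge d^{-1/2}\ge1/K$.

Put $N_{i+1}=\min\{N_i^{1.5},K\}$. Lemma~\ref{normal} followed by
Lemma~\ref{gain} turns an $(N_i,w)$-supply with $w\ge1/K$ into a supply with
$N\ge cN_i^{1.62}\ge N_{i+1}$. Its weight bound is at least $d/K^2\ge1/K$, so the
step can be repeated. We reach $N_s=K$ for some $s=O(\ln\ln d)$, and we then
perform the step once more. So $q=r_0+3(s+1)$ standard sets suffice. The failure
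probabilities sum to $o(1)$ because $N_0\to\infty$.

We now have an $(N,w)$-supply with $N\ge cK^{1.62}$ and $w\ge d/K^2$. Hence
\[ w\le d/N=O(K^{-0.12})\le1,\qquad Nw\ge cdK^{-0.38}\ge cd^{0.62}. \]
Let $m=\lfloor d^{0.6}\rfloor$. By Lemma~\ref{group} we whp obtain an
$(m,1)$-system. By (S2) it gives a $(\gamma^{-m},d\gamma^m)$-supply.

Put $y=\max\{d\gamma^m,n^{-0.1}\}$ and $r=\lceil m/y\rceil\le d/(4y)$. As
$y/p\ge n^{0.3}$, Lemma~\ref{group} whp gives an $(r,y)$-system. Here $ry\ge m$
and $m^2\ge c(\ln n)^{1.2}$, so
\[ (700y)^{ry/4}\le\max\{\gamma^{m/3},n^{-0.09}\}^{m/4}=o(n^{-2}). \]
Thus Lemma~\ref{last} applies.

There were $O(\ln\ln d)$ rounds, and each removed $O(nd^{-0.05})$ vertices from
the pool. In particular the pool always had at least $n/2$ vertices. The number
of vertices left without a name is at most
\[ 4qnd^{-3/2}+O(nd^{-0.05}\ln\ln d)+ne^{-m/20}\le nd^{-0.04}.\qedhere \]
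\end{proof}

\subsection{Naming the Remaining Vertices}

Assume the conclusions of Lemmas~\ref{typical} and~\ref{almost}. The rest of the
argument is deterministic. Let $B$ be the set of vertices with no name so far.

A large vertex with fewer than $d/200$ neighbors in $B$ has more than $d/200$
named neighbors. By Lemma~\ref{typical}(a), no other vertex is adjacent to all of
them. So this vertex gets a name at the cost of one quantifier. By parts (b) and
(c) of Lemma~\ref{typical}, one such step leaves at most $nd^{-0.7}$ vertices
unnamed. A second step leaves at most $2nd^{-1.4}+ne^{-0.8d}=o(n/d)$.

Now let $u$ be any large vertex. By Lemma~\ref{typical}(d), for each $v\ne u$
some named vertex $w$ has $\dist(u,w)\le J$ and $\dist(u,w)<\dist(v,w)$. So $u$
is the only vertex $x$ such that $\dist(x,w)\le\dist(u,w)$ for all named $w$
within distance $J$ of $u$. This names $u$ with one more quantifier.

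Finally, by Lemma~\ref{typical}(b), a non-isolated small vertex is the only small
neighbor of some large vertex. So one further quantifier names it. This completes
the proof of Theorem~\ref{mid}.\qed

\section{Large Edge Probability}\label{dense}

\begin{theorem}\label{den}
If $n^{-0.4}\le p\le\frac12$, then whp $D(G)=\log_{1/p}n+O(\ln\ln n)$.
\end{theorem}

We pass to the common neighborhood of about $\log_{1/p}n$ parameters, name the
vertices there, and then climb back to the whole graph.

\begin{proof}
For the lower bound let $k=\lfloor\log_{1/p}(n/\ln^3n)\rfloor$. The $k$-extension
property fails with probability at most $(2n)^k(1-p^k)^{n-k}=o(1)$. Hence whp
$D(G)\ge k+2\ge\log_{1/p}n-3\log_2\ln n$.

For the upper bound put $\omega=\ln\ln n$. Choose the integer
$\ell\le\log_{1/p}n$ so that
\[ \begin{array}{ll}
 p^{-1.4}<np^\ell\le p^{-2.4}&\text{if }1/p\ge\omega^{1/3},\\[2pt]
 p\omega<np^\ell\le\omega&\text{if }1/p<\omega^{1/3}.
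\end{array} \]
Write $x_j=np^{j+1}$. In both cases $x_\ell\to\infty$ and $p^{-2}\le x_\ell^5$.
Also $x_{j-1}\ge2x_j$.

Fix parameters $z_1,\dots,z_\ell$ and reveal the edges at them. For
$0\le j\le\ell$, let $U_j$ be the set of the other vertices that are adjacent to
all of $z_1,\dots,z_j$. These sets are definable without quantifiers. Whp
$np^j/2\le|U_j|\le2np^j$ for all $j$.

We first name the vertices of $U_\ell$. If $1/p<\omega^{1/3}$, we make all of
them parameters. Otherwise $G[U_\ell]$ is distributed as $\CG(u,p)$, where
$u=|U_\ell|\to\infty$ and $u^{1/6}/4\le up\le u^{0.6}$. Whp this graph has no
isolated vertices. Apply Theorem~\ref{mid} to it, with all quantifiers restricted
to $U_\ell$. In either case, $O(\ln\ln n)$ further parameters give names of depth
$O(\ln\ln n)$ to all of $U_\ell$.

Two given vertices of $U_0\setminus U_j$ have the same neighbors in $U_j$ with
probability at most $(1-p)^{|U_j|}\le e^{-x_j/2}$. Moreover,
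\[ \sum_{j=1}^\ell|U_{j-1}|^2e^{-x_j/2}\le\sum_{j=1}^\ell4x_j^{12}e^{-x_j/2}=o(1). \]
So whp, for every $j$, the vertices of $U_{j-1}\setminus U_j$ have distinct
neighborhoods in $U_j$. Names for $U_j$ therefore give names for $U_{j-1}$ at the
cost of one quantifier.

Let $j_0$ be the largest $j\le\ell$ with $x_j\ge6\ln n$. We reach $U_{j_0}$ after
$\ell-j_0=O(\ln\ln n)$ such steps. Since $n^2e^{-x_{j_0}/2}=o(1)$, whp all
vertices of $U_0\setminus U_{j_0}$ have distinct neighborhoods in $U_{j_0}$. So
one more quantifier names every vertex. Whp $t_1=0$, and Lemma~\ref{names} gives
$D(G)\le\ell+O(\ln\ln n)$.
\end{proof}

\section{Very Sparse Graphs}\label{sparse}

\begin{theorem}\label{spa}
If $d\to\infty$ and $d\le0.6\ln n$, then whp $D(G)=t_1+2$.
\end{theorem}
\begin{proof}
Whp $t_1=(1+o(1))ne^{-d}$, and $ne^{-d}\ge n^{0.4}$. By \eqref{iso},
\eqref{rank} and Lemma~\ref{names}, it is enough to name all non-isolated
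vertices with $o(ne^{-d})$ parameters and rank $O(\ln n)$.

\emph{Step 1: all but $o(n)$ vertices.} Let $s=\lceil\ln n\rceil$. Let $h$ be the
largest integer with $n^{0.2}sd^h\le n/\sqrt d$, and let
$r=\lfloor n/(sd^{h+1/2})\rfloor$. Thus $n^{0.2}-1\le r\le dn^{0.2}$. Take a
fixed set $S$ of $rs\le n^{0.21}$ parameters, split into $r$ blocks of size $s$.

Apply Lemma~\ref{growth} with each block as $P$. Whp the resulting sets $P_h$
form an $(r,y)$-system with $y=psd^h/2$. Here $ry=(\frac12+o(1))\sqrt d$ and
$y\le n^{-0.19}$. The pool, consisting of the vertices at distance more than $h$
from $S$, misses at most $4n/\sqrt d$ vertices. Lemma~\ref{last} now names all
but $o(n)$ vertices. We also make every vertex on a $4$-cycle a parameter. Whp
there are at most $d^5$ of these.

\emph{Step 2: three properties.} Call a vertex \emph{low} if its degree is at
most $10$, and \emph{high} otherwise. Whp the following hold.
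\begin{enumerate}
\item[(a)] In every set $B$ of size $b$ with $ne^{-d/2}<b\le n/100$, fewer than
$0.9b$ vertices have at most one neighbor outside $B$.
\item[(b)] Every set of size $b\le ne^{-d/2}$ spans at most $1.1b$ edges.
\item[(c)] The set $L$ of low vertices that have another low vertex within
distance $2$ satisfies $|L|\le ne^{-1.5d}$.
\end{enumerate}
Indeed, for a given $b$, the union bounds for (a) and (b) are
\[ \Big(\frac{2en}b\Big)^b\big((1+d)e^{-0.98d}\big)^{0.9b}\le e^{-cdb},\qquad
   \Big(\frac{en}b\Big)^b\Big(\frac{2db}n\Big)^{1.1b}\le e^{-cdb}. \]
Part (c) follows from $\mathbb E|L|\le nd^{O(1)}e^{-2d}$.

\emph{Step 3: iteration.} Let $B$ be the set of unnamed non-isolated vertices and
let $b=|B|\le n/100$. The set $B$ is definable. Let $T$ consist of those $v\in B$
for which another vertex of $B$ has the same neighbors outside $B$. One more
quantifier names every vertex of $B\setminus T$. No vertex of $B$ is on a
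$4$-cycle, so each vertex of $T$ has at most one neighbor outside $B$. We claim
that $|T|\le0.9b$ whenever $b\ge ne^{-1.2d}$.

For $b>ne^{-d/2}$ this is (a), so let $b\le ne^{-d/2}$. A high vertex of $T$ has
at least $10$ neighbors in $B$. By (b) there are at most $0.22b$ such vertices.
Hence the number $H$ of high vertices in $B$ is at most $0.22b+b-|T|$.

Now let $v\in T\setminus L$ be low. If $v$ has a neighbor $w\in B$, then $w$ is
high and $v$ is its only low neighbor. Otherwise $v$ has a single neighbor $a$,
and $a$ is the only neighbor outside $B$ of some other $w\in B$. Again $w$ is
high. It determines $a$, and $v$ is the only low neighbor of $a$. So each of the
two cases accounts for at most $H$ vertices $v$. Therefore
\[ |T|\le0.22b+2H+|L|\le0.66b+2(b-|T|)+o(b), \]
which proves the claim.

After $O(\ln n)$ iterations, fewer than $ne^{-1.2d}$ non-isolated vertices are
unnamed. We make them parameters.
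\end{proof}

Theorems~\ref{mid}, \ref{den} and~\ref{spa} together prove Theorem~\ref{main}.

\section{Just Above a Rational Exponent}\label{rational}

\begin{theorem}\label{rat}
Fix a rational $\alpha\in(0,1)$ and $\varepsilon>0$. Let $p=n^{-\alpha+\eta}$,
where $(\ln n)^{-1+\varepsilon}\le\eta\le(\ln n)^{-\varepsilon}$. Let
$G,G'\in\CG(n,p)$ be independent. Then whp both $D(G)$ and $D(G,G')$ are
$\Theta(\ln\ln n)$.
\end{theorem}

Whp $G$ and $G'$ have different numbers of edges. So, by Theorem~\ref{main}, it
suffices to let Duplicator survive $\Omega(\ln\ln n)$ rounds. In this section
constants may depend on $\alpha$ and $\varepsilon$.

Write $\alpha=a/b$ with integers $a,b>0$. Put $\beta=\alpha-\eta$ and
$T=\lfloor(\ln n)^{\varepsilon/3}\rfloor$. Then $\eta T^2\to0$ and
$2^{T^2}=n^{o(\eta)}$. For vertex sets $X\subseteq Y$ in a graph, let
\[ \delta(Y/X)=|Y\setminus X|-\beta\,(e(Y)-e(X)), \]
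where $e(\cdot)$ counts induced edges. If $Y\ne X$ and $|Y|\le3T$, then
\begin{equation}\label{gap}
 \delta(Y/X)\ge\eta\quad\text{or}\quad\delta(Y/X)\le-\frac1{2b}.
\end{equation}
To see this, let $v=|Y\setminus X|$ and $e=e(Y)-e(X)$. Then
$\delta(Y/X)=(bv-ae)/b+\eta e$. Here $\eta e=o(1)$, and $e\ge1$ if $bv=ae$.

An \emph{extension} is a graph $F$ with a set $X$ of roots. It is \emph{safe} if
$\delta(Y/X)>0$ whenever $X\subsetneq Y\subseteq V(F)$. Given an injective
placement of the roots in $G$, a \emph{copy} of $F$ is an injection
$V(F)\to V(G)$ that extends the placement and preserves all edges not inside $X$.

\begin{lemma}\label{count}
Whp, for every safe extension $(F,X)$ with at most $3T$ vertices and every
placement of its roots, the number $N$ of copies satisfies
\[ n^{\delta}/4\le N\le n^{\delta+1/(4b)},\qquad\text{where }\delta=\delta(V(F)/X). \]
\end{lemma}
\begin{proof}
There are at most $n^{(3+o(1))T}$ choices of the extension and the placement. Fix
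one. Then $\mu=\mathbb EN=(1+o(1))n^\delta$.

Consider adding a copy to $j$ given copies. Let $Y\supseteq X$ be the set of
vertices of $F$ that are mapped to roots or into the given copies. There are at
most $(6T(j+1))^{3T}$ choices of $Y$ and its image. The remaining vertices and
edges contribute a factor of at most $n^{\delta-\delta(Y/X)}$ to the expected
count. By \eqref{gap}, this factor is at most $n^\delta$, and at most
$n^{\delta-\eta}$ if $Y\ne X$.

Hence the sum of the joint probabilities over ordered pairs of copies that share
an edge, equal copies included, is at most $\mu\,T^{O(T)}n^{\delta-\eta}$.
Janson's inequality gives
\[ \Pr[N\le\mu/2]\le\exp(-n^{\eta/2})\le n^{-4T}. \]
Similarly, with $m=20bT$ we have
$\mathbb EN^m\le((6Tm)^{3T}n^\delta)^m=n^{(\delta+o(1))m}$. Markov's inequality
gives $\Pr[N>n^{\delta+1/(4b)}]\le n^{-(5-o(1))T}$.
\end{proof}

Call a vertex set $X$ \emph{$t$-closed} if $\delta(Y/X)\ge0$ for all
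$Y\supseteq X$ with $|Y\setminus X|\le t$. By \eqref{gap}, the expected number of
sets $Y$ with $|Y|\le T$ and $\delta(Y/\emptyset)<0$ is at most
$T2^{T^2}n^{-1/(2b)}=o(1)$. So whp the empty set is $T$-closed.

\begin{proof}[Proof of Theorem~\ref{rat}]
Assume that both graphs satisfy Lemma~\ref{count} and that the empty set is
$T$-closed in both. Let $k=\lfloor\log_{2b+2}T\rfloor=\Omega(\ln\ln n)$ and
$s_i=(2b+2)^{k-i}$.

After round $i$, Duplicator has $s_i$-closed sets $X\subseteq V(G)$ and
$X'\subseteq V(G')$ of size at most $\sum_{j<i}s_j\le2T$. She also has an
isomorphism between the graphs they induce, and it contains all the marked pairs.
Initially both sets are empty.

Suppose that in round $i$ Spoiler marks $y$, say in $G$. If $y\in X$, Duplicator
follows the isomorphism. Otherwise start with $Y=X\cup\{y\}$, for which
$\delta(Y/X)\le1$. As long as $Y$ is not $s_i$-closed, add to it a set of at most
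$s_i$ vertices that witnesses this. By \eqref{gap}, each addition lowers
$\delta(Y/X)$ by at least $1/(2b)$. After $2b+1$ additions we would have
$\delta(Y/X)<0$ and $|Y\setminus X|\le1+(2b+1)s_i\le s_{i-1}$. This is impossible
because $X$ is $s_{i-1}$-closed. So we stop at an $s_i$-closed set $Y$ with
$|Y\setminus X|\le s_{i-1}-s_i$.

The extension $(G[Y],X)$ is safe, by \eqref{gap} and the closedness of $X$. Put
$\delta=\delta(Y/X)$. Then $G'$ contains at least $n^\delta/4$ copies of it with
roots $X'$. Call a copy \emph{bad} if it is not induced or its image is not
$s_i$-closed.

The image of a bad copy lies in a set $Y''$ with $|Y''\setminus X'|\le s_{i-1}$
and $\delta(Y''/X')\le\delta-1/(2b)$. Indeed, an extra edge lowers $\delta$ by
$\beta\ge1/(2b)$, and otherwise we add a witness and use \eqref{gap}. Since $X'$
is $s_{i-1}$-closed, $(G'[Y''],X')$ is safe. Label it so that the vertices of the
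copy keep their labels. There are $2^{O(T^2)}$ possible labeled extensions, and
by Lemma~\ref{count} each has at most $n^{\delta-1/(4b)}$ copies. So the number
of bad copies is $o(n^\delta)$.

Duplicator picks a copy that is not bad and marks the image of $y$. She replaces
$X$ by $Y$ and $X'$ by the image of $Y$. In this way she survives $k$ rounds.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{main} determines $D(G)$ up to an additive error which is optimal as
a bound valid for all $p$. Together with Theorem~\ref{mid}, it gives the
asymptotic value of $D(G)$ when $\ln\ln d=o(\ln\ln n)$ and when
$\ln(1/p)=o(\ln n/\ln\ln n)$.

Between these two ranges we do not determine the order of $D(G)$ at each
individual $p$. For $p=n^{-\Theta(1)}$ with $d=n^{\Theta(1)}$, the value
$\Theta(\log^*n)$ from \cite{KPSV} and the value $\Theta(\ln\ln n)$ from
Theorem~\ref{rat} both occur. The lower bound of \cite{HZ} shows that the answer
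depends on the arithmetic of the exponent.

Near the connectivity threshold the error in \eqref{sharp} is
$O(\ln\ln\ln\ln n)$. It would be interesting to know whether
$D(G)=\log_2\log_dn+O(1)$ there, once the isolated vertices have disappeared.

Finally, each round of Section~\ref{process} negates formulas from earlier
rounds, so our sentences have no fixed bound on the number of quantifier
alternations. We do not know whether Theorem~\ref{main} remains true under such a
restriction.

\end{document}
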